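# The Capacity of the Binary Energy Harvesting Channel Is Nowhere Analytic Above a Critical Harvesting Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity $C(\eta)$ of the binary energy harvesting channel (BEHC), with a unit battery and Bernoulli($\eta$) arrivals, can be computed to any precision, but no exact finite expression for it is known. We show that there is a critical rate $\eta^*\in(0.2,0.3)$ above which $C$ is nowhere real analytic. More strongly, any analytic function agrees with $C$ only on a null subset of $(\eta^*,1)$. Hence no closed form or finite-letter formula is valid on any interval there, and for almost every $\eta>\eta^*$ no finite $Q$-graph bound is exact. The cause is the optimal encoder, which we show performs exponential back-off: after a failed attempt in slot $t$, it next tries in slot $\kappa t+O(\ln t)$, where $\kappa=-\ln(1-\eta)/C(\eta)$. The proof combines convex duality with a parameter-exclusion argument.

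**Index Terms:** analyticity, channel capacity, energy harvesting, finite-letter formula, finite-state channel, timing channel.

## I. Introduction

An energy-harvesting (EH) transmitter draws on a battery that is charged at random, and the receiver does not see the battery level. Exact capacities are known without a battery [3] and with an infinite battery [4]. For finite batteries there are multi-letter expressions and constant-gap approximations [5], [6].

The BEHC is the simplest finite-battery model. Tutuncuoglu, Ozel, Yener and Ulukus [2] reduced it to a timing channel and expressed its capacity through an auxiliary variable of infinite cardinality. Shemuel, Sabag and Permuter [1] gave convex $Q$-graph programs whose values converge to the capacity. For other small finite-state channels, computations of this kind have led to closed forms [7], [8]. It is natural to ask whether the BEHC has one too.

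The known impossibility results for finite-state channels [9]–[12] concern classes containing specially constructed channels, and they rest on undecidability or discontinuity. They do not apply to the BEHC, whose capacity is computable and continuous. In the other direction, entropy rates of hidden Markov chains are analytic under positivity assumptions [14]. The closest work is [13], on a memoryless one-bit MIMO channel. It links non-analyticity in the power to changes in the support of the optimal input, and it uses the identity theorem, as we do.

In this work, we prove that the BEHC capacity is nowhere analytic on $(\eta^*,1)$. This range contains seven of the nine harvesting rates tabulated in [1] and [2]. The support of the optimal scheme is an infinite staircase of slope $\kappa$, so it changes in every parameter interval. The main difficulty is to show that these infinitely many changes cannot cancel. The staircase is related to the northwest-corner rule of transportation problems [17]. The exclusion of parameters by Cartan's estimate follows a practice from dynamics and spectral theory [18], [19].

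Section II gives the model and the results we cite. Section III states the main results. Section IV analyzes the convex program for the capacity, and Section V proves the main results. Section VI concludes. The longest step is deferred to the Appendix.

## II. Preliminaries and the Channel Model

### A. Notation and Definitions

Logarithms are natural, $h$ is the binary entropy function, and $D(\cdot\|\cdot)$ is relative entropy. We write
$$\lambda=1-\eta=e^{-\alpha},\qquad c=C(\eta),\qquad \kappa=\alpha/c,$$
and use $\alpha$ as the parameter. Positive constants $K,\beta$ may change from line to line. They do not depend on running indices, and they are uniform for $\alpha$ in compact subsets of $\{\kappa>1\}$. "Measure" means Lebesgue outer measure, and $[\psi]_n$ is the $n$th Taylor coefficient of $\psi$.

### B. Preliminary on Analytic Functions

**Fact 1** (Cartan's estimate [15, Lecture 11]). Let $\psi$ be holomorphic with $|\psi|\le e^{Q}$, $Q\ge1$, on a disc of radius $20\rho$ with real center. Suppose $|\psi|\ge e^{-Q}$ somewhere in the concentric disc of radius $\rho$. Then the real points of the smaller disc where $|\psi|\le e^{-H}$ have measure at most $K\rho e^{-H/(2Q)}$, with $K$ absolute.

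**Fact 2** ([16]). A function of one variable definable in the real field with exponentiation and restricted analytic functions is analytic outside a finite set.

A *finite-letter formula* is a function of $\eta$ built from finitely many real variables by arithmetic, $\exp$, $\ln$, and finitely many suprema and infima over sets described by such expressions. This includes any optimization of mutual informations over finite alphabets. Fact 2 applies to every such formula.

### C. The Energy-Harvesting Communication Model

The battery evolves as $S_i=\min\{S_{i-1}-X_i+E_i,1\}$, with i.i.d. Bernoulli($\eta$) arrivals $E_i$ and binary inputs $X_i\le S_{i-1}$. The encoder knows $S_{i-1}$. The decoder observes only the inputs, without noise.

Count slots from the last transmitted $1$. Let $Z\ge1$ be the first slot with a charged battery, so $P(Z>k)=\lambda^k$. Let $T\ge Z$ be the slot of the next $1$.

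**Theorem 1** ([2, Lemma 1 and Th. 1]). *The capacity is the supremum of $I(U;T)/\mathbb E T$ over all $U$ independent of $Z$ and all maps $T=t(U,Z)\ge Z$.*

A *schedule* is an infinite set $A=\{t_1<t_2<\cdots\}$ of attempt times, with $t_0=0$. It sends the $1$ at the first attempt not earlier than $Z$. (Attempts also underlie the auxiliary variable of [1].) Its *edges* are the pairs $(i,j)=(t_{n-1},t_n)$, and its output law is $P_A(j)=P_{ij}:=\lambda^i-\lambda^j$.

Every law of $T$ with tail $G_k=P(T>k)\ge\lambda^k$ is a mixture of the $P_A$: put each $k$ in $A$ independently, with probability $(G_{k-1}-G_k)/(G_{k-1}-\lambda^k)$. Conversely, a random schedule is approximated by the finitely valued schedules $(A\cap[1,n])\cup(n,\infty)$. Therefore
$$c=\sup_\mu I(A;T)/\mathbb E T,\tag{1}$$
where $\mu$ ranges over laws of $A$ with $\mathbb ET<\infty$. The approximation also shows that $c$ is lower semicontinuous in $\alpha$.

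## III. Main Results

The first theorem identifies the critical rate and the behavior of the optimal encoder above it.

**Theorem 2** (Exponential Back-Off). *There is $\eta^*\in(0.2,0.3)$ such that $C(\eta)<-\ln(1-\eta)$ if and only if $\eta>\eta^*$. On $(\eta^*,1)$ the ratio $\kappa$ is strictly increasing and the supremum in (1) is attained. The optimal law of $T$ is unique, and $e^{cj}P(T=j)$ has a positive finite limit. Under every optimal $\mu$, almost surely*
$$t_{n+1}=\kappa t_n+O(\ln(t_n+1)),\qquad n\ge1.$$

The second theorem is the central result.

**Theorem 3** (Nowhere Analyticity). *If $f$ is real analytic on a subinterval of $(\eta^*,1)$, then $\{\eta:C(\eta)=f(\eta)\}$ has Lebesgue measure zero. In particular, $C$ is analytic at no point of $(\eta^*,1)$.*

Combining Theorem 3 with Fact 2 gives the following.

**Corollary 1.** *Fix any countable family of finite-letter formulas or piecewise analytic functions. For almost every $\eta>\eta^*$, no member of the family equals $C(\eta)$.*

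For example, the family may contain the $Q$-graph bounds for all finite graphs and all finite auxiliary alphabets. Choosing the graph separately for each $\eta$ therefore does not help, outside a null set. Theorem 3 also excludes expressions involving special functions or roots of convergent power series, as long as they are piecewise analytic.

## IV. Convex Optimization Formulation

For a law $\mu$, let $q$ be the law of $T$, and let $f_{ij}$ be the probability that $(i,j)$ is an edge of $A$. An edge is *used* if $f_{ij}>0$. By (1), the concave functional
$$\mathcal F(\mu)=H(q)-\mathbb E H(P_A)-c\,\mathbb ET$$
has supremum zero.

### A. Optimality Conditions

**Lemma 1.** *The functional $\mathcal F$ has a maximizer, the optimal $q$ is unique and positive, and $c$ is continuous in $\alpha$. Suppose $\kappa>1$, and put $r_j=-\ln q_j-cj$. There are numbers $V_0=0,V_1,\dots$ such that*
$$L(i,j):=V_i-(1-\lambda^{j-i})r_j-\lambda^{j-i}V_j+h(\lambda^{j-i})\tag{2}$$
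*satisfies $\inf_{j>i}L(i,j)=0$ and vanishes on used edges. Moreover, $r_j$ and $V_j$ both equal $r_\infty+O(e^{-\beta j})$, with $|r_\infty|\le K$.*

With $\phi_i=\lambda^i(V_i-\alpha i)$, definition (2) reads
$$\lambda^iL(i,j)=\phi_i-\phi_j-P_{ij}(\ln P_{ij}+r_j).\tag{3}$$

*Proof.* Since $I(A;T)\le1+\ln\mathbb ET$ and $c>0$, a maximizing sequence in (1) has bounded $\mathbb ET$. Take a weak limit on the compact space of subsets of $\mathbb N$. The entropy $H(P_A)$ is continuous in $A$. Up to a constant, $H(q)-c\mathbb ET$ is minus the divergence from a geometric law, so it is upper semicontinuous. Hence the limit is a maximizer. The same argument with varying $\alpha$ shows that $c$ is upper semicontinuous, and thus continuous. Strict concavity of $H$ makes $q$ unique.

Mix any finite-mean schedule $A$ into $\mu$ with a weight tending to zero. This gives $D(P_A\|q)\le c\,\mathbb E[T|A]$. Hence $q>0$ and
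$$\sum_jP_A(j)\,(\ln P_A(j)+r_j)\le0,\tag{4}$$
with equality $\mu$-almost surely because $\mathcal F(\mu)=0$.

Let $V_i$ be the supremum of $\mathbb E r_T-H(T)$ over finite-mean schedules in $(i,\infty)$, given $Z>i$. Then $V_0=0$. Optimizing the first attempt gives $\inf_jL(i,j)=0$. Equality in (4), together with (3), gives $L=0$ on used edges.

Attempting in every slot and using $r_j\ge-cj$ gives $V_j\ge-Kj$. Then $L(0,j)\ge0$ gives $r_j\le K$, so $V_i\le\sup_{j>i}r_j\le K$ and $q_j\ge e^{-cj}/K$.

Since $q_j=\sum_if_{ij}P_{ij}$ and $\sum_if_{ij}\le1$, some used edge $(i,j)$ has $\lambda^i\ge q_j$. For this edge $j-i\ge(1-1/\kappa)j-K$. Comparing $L(i,j)=0$ with $L(i,j\pm1)\ge0$ gives $r_j\ge r_{j\pm1}-Ke^{-\beta j}$ for large $j$. So $r_j$ converges exponentially. Finally, letting $j\to\infty$ in $L(i,j)\ge0$ gives $V_i\ge r_\infty$. ∎

For the rest of this section, $\kappa>1$ and $\mu$ is optimal.

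**Lemma 2.** *The points $(\lambda^i,\phi_i)$ lie on a convex curve. No two used edges $(i,k)$ and $(i',j)$ satisfy $i<i'<j<k$.*

*Proof.* Fix $j\ge0$. Let $\lambda^\infty=\phi_\infty=0$, and put
$$\Phi_k(x)=\phi_k+(x-\lambda^k)(\ln(x-\lambda^k)+r_k).$$
Let $\Phi(x)$ be the maximum of $\Phi_k(x)$ over $j<k\le\infty$ with $\lambda^k<x$. By Lemma 1, the maximum is attained and $\Phi(\lambda^l)=\phi_l$ for $l\ge j$.

The function $\Phi_l$ enters the maximum at $x=\lambda^l$ with slope $-\infty$, so it is inactive near that point. Thus $\Phi$ is locally a maximum of strictly convex functions, and so it is strictly convex. The case $j=0$ proves the first claim.

Let $m_k(x)$ be the slope of the chord of $\Phi$ from $\lambda^k$ to $x$. Suppose $\Phi$ is differentiable at $x>\lambda^j$, with maximizer $k$. Then $\Phi'(x)=1+m_k(x)<1+m_j(x)$. Hence $m_j(x)-\ln(x-\lambda^j)$ is strictly decreasing in $x$.

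Now $\Phi_j(x)\ge\Phi(x)$ holds exactly when $r_j\ge m_j(x)-\ln(x-\lambda^j)$. If $(i',j)$ is used, this holds at $\lambda^{i'}$, so it holds strictly at $\lambda^i$ for $i<i'$. Then $L(i,k)>0$ for every $k>j$. ∎

### B. The Staircase

Put $p_i=P(i\in A)>0$. Let $a_k$ be the smallest index that is, with positive probability, the last element of $\{0\}\cup A$ in $[0,k]$. Let $g_k$ be that probability, with $p_0=g_0=1$. By Lemma 2, no used edge $(i,j)$ has $a_k<i<j\le k$. Therefore
$$g_k+\sum_{a_k<i\le k}p_i=1,\qquad g_k\lambda^{a_k}+\sum_{a_k<i\le k}p_i\lambda^i=G_k.\tag{5}$$

We have $a_k<k$ for $k\ge1$. Otherwise every schedule contains $k$, and $\mathcal F(\mu)$ is a term depending on $A\cap[1,k]$ plus $\lambda^k$ times $\mathcal F$ of the shifted remainder. That remainder must be optimal, so uniqueness of $q$ gives $G_{nk}=\lambda^{nk}$ for all $n$. This contradicts $G_j\ge e^{-cj}/K$.

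We call the nondecreasing sequence $(a_k)$ the *staircase*. Define
$$k_i=\min\{k:a_k\ge i\},\qquad \Pi(k)=\{i:k_i=k\}=(a_{k-1},a_k].$$
Then (5) is the triangular linear system
$$g_k+\sum_{a_k<i<k}\theta_{ik}p_i=F_k,\qquad p_k=g_{k-1}-g_k+\sum_{i\in\Pi(k)}p_i,\tag{6}$$
where
$$\theta_{ik}=\frac{\lambda^i-\lambda^k}{\lambda^{a_k}-\lambda^k}\le\lambda^{i-a_k},\qquad F_k=\frac{G_k-\lambda^k}{\lambda^{a_k}-\lambda^k}.$$
Given $G_k$ and $p_0,\dots,p_{k-1}$, the first equation and the condition $0<g_k\le p_{a_k}$ determine $(a_k,g_k)$ uniquely, by monotonicity.

An index $k\ge1$ is a *cut* if $g_k=p_{a_k}$. The used edges into $k$ are the $(i,k)$ with $a_{k-1}\le i\le a_k$, except that $(a_k,k)$ is unused at a cut. Finally, put $u_k=G_k\lambda^{-a_k}\le1$.

**Lemma 3.** *We have $u_k\ge(k+2)^{-K}$, $a_k=k/\kappa+O(\ln(k+1))$, and*
$$p_k+g_k+u_{k-1}+\sum_{a_k\le i<k}\lambda^{i-a_k}u_i+\sum_{i\in\Pi(k)}u_i\le Ku_k.\tag{7}$$

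*Proof.* By Lemma 1, $q_k$, $q_{k+1}$, $G_k$ and $e^{-ck}$ are within constant factors of each other. This bounds $u_{k-1}$. It also bounds $p_k$, because $q_k\ge(1-\lambda)\lambda^{a_k}p_k$. Likewise, $q_{k+1}\le\lambda^{a_k}p_{k+1}$ gives $u_k\le Kp_{k+1}$.

The second equation of (5) now bounds $g_k$ and the first sum in (7). The second sum is at most $K(p_k+g_k+p_{a_k+1})\le Ku_k$.

In particular, $u_k\ge u_{a_k}/K$. Since $u_k\le1$ gives $a_k\le k/\kappa+K$, iterating $O(\ln k)$ times proves the lower bound on $u_k$. The formula for $a_k$ follows. ∎

**Lemma 4** (Stability). *There is $\sigma^*$ with the following property. Let $\sigma\ge\sigma^*$, and let $(\tilde g,\tilde p)$ solve (6) for $k\le\ell$, with $\tilde g_0=\tilde p_0=0$ and arbitrary right sides $|\tilde F_k|\le k^\sigma u_k$. Then, with $K_\sigma$ independent of $\ell$,*
$$|\tilde p_k|\le K_\sigma k^\sigma u_k,\qquad |\tilde g_k-\tilde F_k|+|\tilde p_{a_k}|\le\tfrac12(k^\sigma+K_\sigma k^{\sigma-1})u_k.$$
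*In particular, the solution map of (6) on $[1,\ell]$ has sup-norm at most $\ell^K$ for $\ell\ge2$.*

*Proof.* Let $\vartheta=2/(1+\kappa)\in(1/\kappa,1)$. Insert a factor $(i/k)^\sigma$ in the two sums of (7). The terms with $i>\vartheta k$ are exponentially small, so the total is at most $(K\vartheta^\sigma+o(1))u_k$.

Put $w_k=k^\sigma+K'k^{\sigma-1}$. We prove by induction that
$$|\tilde g_k-\tilde F_k|+|\tilde p_{a_k}|\le w_ku_k/2,\qquad|\tilde p_k|\le K_0w_ku_k.$$
Choose $K_0$ large in terms of the constant in (7). Then choose $\sigma^*$ so that $KK_0\vartheta^{\sigma^*-1}<1/8$. For large $k$, the first equation of (6) gives the first bound. The second equation and $u_{k-1}\le Ku_k$ then give the second bound. A large $K'$ covers the finitely many remaining $k$. ∎

## V. Proofs of Main Results

### A. Proof of Theorem 2: Exponential Back-Off

Lemmas 1 and 3 give all the claims about the optimizer. It remains to study $\kappa$.

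Fix $\alpha$ with $\kappa>1$ and an optimal $\mu$. Let $\Psi(\alpha')$ be the rate of this $\mu$ at parameter $\alpha'$. Then $c\ge\Psi$, with equality at $\alpha$. We claim that
$$\Psi'(\alpha)<1/\kappa.\tag{8}$$

Changing $\alpha$ by $t$ multiplies $P_{ij}$ by $e^{O(j|t|)}$, and $q$ has an exponential tail. So we may differentiate term by term. By (3) and summation by parts,
$$\Psi'\,\mathbb ET=\sum f_{ij}(j\lambda^j-i\lambda^i)\frac{\phi_i-\phi_j}{\lambda^i-\lambda^j}=-\mathbb E\sum_{l\ge1}\phi^A_l\le-\sum_{l\ge1}\phi_l.$$
Here $\phi_l^A$ is the value at $\lambda^l$ of the linear interpolation through the points $(\lambda^{t_n},\phi_{t_n})$. The inequality follows from Lemma 2.

Using $\mu$ shifted by $l$ in the definition of $V_l$ gives
$$V_l\ge\sum_jq_j(r_{l+j}-r_j)\ge-cl-\ln G_l.$$
Apply $\ln x\le x-1$ to $x=G_l/(\kappa\lambda^l)$. This gives $-\phi_l\le G_l/\kappa+\lambda^l(cl+\ln\kappa-1)$. Summing over $l$ shows that (8) follows from
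$$y+\kappa(\ln\kappa-1)<\eta/\lambda,\qquad y:=\alpha/\eta.\tag{9}$$

To check (9), let $A$ be a uniformly chosen residue class modulo $4$, a lattice scheme of the kind used in [2]. Its rate is $\ln4/(1/\eta+3/2)$. Hence $\kappa\le(1+\delta)y$, where
$$\delta=\max\{0,(1+1.5\eta)/\ln4-1\}\le0.81\min\{1,\alpha\}.$$
Since $\ln y\le\alpha/2$, the left side of (9) is at most $y(\delta^2+(1+\delta)\alpha)/2$. The right side is at least $y(\alpha+\alpha^3/12)$. It suffices to show $\delta^2+\delta\alpha<\alpha+\alpha^3/6$.

- If $\alpha\le1.4$, then $\delta\le0.54$ and $\delta(\delta+\alpha)\le0.54\cdot1.81\alpha<\alpha$.
- If $\alpha\ge1.4$, then $\delta^2<0.66<0.19\alpha+\alpha^3/6$ and $\delta\alpha\le0.81\alpha$.

This proves (8). Thus, wherever $\kappa>1$, the function $\kappa$ is strictly smaller immediately to the left. On a compact interval where $\kappa>1$, its minimum is therefore attained only at the left end. By continuity, $\{\kappa>1\}$ is a half-line on which $\kappa$ is strictly increasing.

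The bounds of [2], tabulated in [1], give $C(0.2)\ge0.3546$ bits and $C(0.3)\le0.4740$ bits. The corresponding values of $-\log_2(1-\eta)$ are $0.3219$ and $0.5146$. Hence $0.2<\eta^*<0.3$. ∎

### B. Proof of Theorem 3: Nowhere Analyticity

Suppose the capacity agrees with an analytic function on a set $E\subset\{\kappa>1\}$ of positive measure. From now on, $c(\alpha)$ denotes that analytic function and $\kappa(\alpha)=\alpha/c(\alpha)$. The objects of Section IV are considered only for $\alpha\in E$.

At a density point $\bar\alpha\in E$ we have $c'=\Psi'$. By (8), $\omega:=1/\kappa-c'$ and $\kappa'=\kappa\omega/c$ are positive there. Choose $\rho$ so that $\kappa>1$ and $\omega>0$ on $[\bar\alpha-\rho,\bar\alpha+\rho]$. We also require that $c$ be holomorphic on the closed disc of radius $20\rho$ about $\bar\alpha$, and that this disc lie in $\operatorname{Re}\alpha>0$. Replace $E$ by $E\cap[\bar\alpha,\bar\alpha+\rho/2]$.

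We use the following terms.

- An index $k$ is *critical* if $\min\{g_k,p_{a_k}-g_k\}\le\exp(-k^{1/4})$. Every cut is critical.
- The *$\ell$-type* of $\alpha$ consists of $a_1,\dots,a_\ell$ and the set of cuts in $[1,\ell]$.
- Put $N=N_\ell=\exp(\ell/\ln\ell)$. A quantity is *negligible* if it is $O(N^{-b})$ for every fixed $b$ as $\ell\to\infty$.
- For $\alpha_0\in E$, let $\mathbb D_\ell$ be the complex disc of radius $N^{-1}$ about $\alpha_0$. Let $E_\ell$ be the set of $\alpha\in E$ within $N^{-3}$ of $\alpha_0$ that have the same $\ell$-type.

The proof has four steps.

**Lemma 5** (Step 1). *For almost every $\alpha\in E$ and all large $\ell$, at most $\ell/\ln^3\ell$ indices in $[1,\ell]$ are critical.*

**Lemma 6** (Step 2). *Almost every $\alpha_0\in E$ is* typical*: it satisfies Lemma 5, and $E_\ell$ has measure at least $N^{-4}$ for all large $\ell$. At a typical point, suppose $\psi_\ell$ is holomorphic and bounded by $N$ on $\mathbb D_\ell$, and negligible on $E_\ell$. Then $[\psi_\ell]_n$ is negligible for each fixed $n$.*

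**Lemma 7** (Step 3). *Let $\alpha_0$ be typical. For large $\ell$, there are functions $r^{(\ell)}_j$, holomorphic and bounded by $K$ on $\mathbb D_\ell$, that equal $r_j$ at $\alpha_0$ and make $\sup_j|r_j^{(\ell)}-r_j|$ negligible on $E_\ell$. For each $n$, the coefficients $[r_j^{(\ell)}]_n$ are bounded uniformly in $j$ and $\ell$.*

**Lemma 8** (Step 4). *A typical point has finitely many cuts.*

Lemma 5 is proved in the Appendix. We prove the other three lemmas and then derive a contradiction.

#### 1) Proof of Lemma 6 (Step 2)

Consider the parameters with at most $\ell/\ln^3\ell$ critical indices in $[1,\ell]$. For each, record:

- $\alpha$ and the sequence $r$, rounded to accuracy $\epsilon=\exp(-\ell^{1/3})$ in sup-norm;
- the critical indices $k\le\ell$, with $a_k$ and whether $k$ is a cut.

Since $r$ converges exponentially, the first item has $\exp(O(\ell^{2/3}))$ possible values. The second has $\exp(O(\ell/\ln^2\ell))$.

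The record determines the $\ell$-type. Let $\alpha,\alpha'$ have the same record and the same staircase before a noncritical index $k$. Solve (6) up to $k$ with the staircase of $\alpha$ and the data of $\alpha'$. By Lemma 4, the solution is within $O(\ell^K\epsilon)$ of the solution at $\alpha$. So it satisfies $0<g_k<p_{a_k}$. By the uniqueness noted after (6), $\alpha'$ has the same $a_k$, and $k$ is a cut for neither parameter.

Thus there are at most $N^{1/2}$ types. Partition the parameters by type and by intervals of length $N^{-3}$. The cells of measure less than $N^{-4}$ have total measure $O(N^{-1/2})$. The Borel–Cantelli lemma proves the first assertion.

For the second, fix $d\ge n$. On $|\alpha-\alpha_0|\le N^{-3}$, the Taylor polynomial of $\psi_\ell$ of degree $d$ has error $O(N^{-2d-1})$. Choose $d+1$ points of $E_\ell$ at mutual distances at least $N^{-4}/K_d$. Lagrange interpolation gives
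$$|[\psi_\ell]_n|\le K_d\Big(N^{d+3n}\sup_{E_\ell}|\psi_\ell|+N^{3n-d-1}\Big).$$
Since $d$ is arbitrary, the claim follows. ∎

#### 2) Proof of Lemma 7 (Step 3)

Put $D_i=V_{i-1}-V_i$. With $d=k_i-i$, let
$$\varepsilon_i=\frac{(1-\lambda)\lambda^d}{1-\lambda^d},\qquad\gamma_i=(1+\varepsilon_i)h(\lambda^d)-h(\lambda^{d+1}).$$
Given $L(i-1,k_i)=0$, the equality $L(i,k_i)=0$ is equivalent to
$$D_i=\varepsilon_i\sum_{i<l\le k_i}D_l+\gamma_i+x_i\tag{10}$$
with $x_i=0$. Call $i$ a *cut source* if $i=a_k$ for a cut $k$. For a cut source, we let (10) define $x_i$. All of $D_i,\varepsilon_i,\gamma_i,x_i$ are $O(e^{-\beta i})$. We recover $V$ from $V_0=0$, and then $r_j$ from $L(a_{j-1},j)=0$.

Now freeze the staircase of $\alpha_0$, and let $\alpha$ be complex and near $\alpha_0$. For summable $x$, backward substitution shows that (10) has a unique summable solution. Its $\ell^1$-norm is at most $\exp(\sum|\varepsilon_i|)\sum|\gamma_i+x_i|$. This defines $V(\alpha,x)$ and $r(\alpha,x)$, which are holomorphic in $\alpha$, affine in $x$, and bounded on bounded sets.

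Let $J$ be the set of cut sources $i\le a_\ell$, so $|J|\le\ell/\ln^3\ell$. Hold $x_i$ at its value at $\alpha_0$ for $i\notin J$. For $i\in J$, put $\xi^i=\partial r/\partial x_i$ and $\zeta^i=\partial V/\partial x_i$. These are bounded sequences. The increments $\dot D_l=\zeta^i_{l-1}-\zeta^i_l$ vanish for $l>i$, and $\dot D_i=1$. Hence $\xi^i$ depends only on $\alpha$ and the $\ell$-type, and it is constant for $j>k_i$. We need three properties.

*(a) For $\alpha\in E_\ell$, let $x(\alpha)$ be the true values on $J$. Then $r(\alpha,x(\alpha))=r(\alpha)+O(e^{-\beta\ell})$ in sup-norm, and $\sum_jq_j\xi^i_j=0$.*

The two systems (10) coincide for $i\le a_\ell$, and both solutions have tails $O(e^{-\beta\ell})$. This gives the first claim. For the second, every edge $(l,j)$ used at $\alpha$ satisfies $\lambda^l\zeta^i_l-\lambda^j\zeta_j^i=P_{lj}\xi^i_j$. Sum along a schedule, use $\zeta^i_0=0$, and average.

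*(b) For $|\alpha-\alpha_0|\le1/\ell$, we have $\sum_j|e^{-c(\alpha)j}\xi^i_j|\le\ell^K\lambda_0^i$, where $\lambda_0=e^{-\alpha_0}$.*

Put $w_l=|\dot D_l|\lambda_0^{l-i}$. For $l<i$, (10) gives $w_l\le K\sum_{l<l'\le k_l}\lambda_0^{k_l-l'}w_{l'}$. The terms with $l'<l/\vartheta$ have exponentially small coefficients, where $\vartheta$ is as in Lemma 4. For a large fixed $\sigma$, downward induction then gives $w_l\le(i/l)^\sigma$ for $l$ above a constant. Hence $w_l\le\ell^K$ for all $l$, and $|\zeta^i_l|\le\ell^K\lambda_0^{i-l}$.

For $j\le k_i$, it follows that $|\xi^i_j|\le\ell^K\lambda_0^{i-a_{j-1}}$, while $|e^{-c(\alpha)j}|\le K\lambda_0^{a_{j-1}}$. The terms $j>k_i$ contribute at most $KG_{k_i}(\alpha_0)\le K\lambda_0^i$.

*(c) For real $\alpha$, $\xi^i_{k_i}-\xi^i_{k_i+1}\ge1$, while $\xi^{i'}_{k_i}=\xi^{i'}_{k_i+1}$ for $i'<i$ in $J$.*

The inequality holds because $\dot D_l\ge0$ and $\dot D_i=1$. The equality holds because $k_{i'}<k_i$.

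Define, for $i\in J$,
$$\Theta_i(\alpha,x)=\lambda_0^{-i}\sum_je^{-c(\alpha)j-r_j(\alpha,x)}\xi^i_j(\alpha).$$
By (b), $|\Theta_i|\le\ell^K$ for $|\alpha-\alpha_0|\le1/\ell$ and bounded $\|x\|_1$. By (a), $\Theta(\alpha_0,x(\alpha_0))=0$, and $\Theta(\alpha,x(\alpha))$ is negligible on $E_\ell$.

At real arguments, $-\partial\Theta/\partial x$ is a weighted Gram matrix of the $\xi^i$, with row $i$ scaled by $\lambda_0^{-i}$. Its entries are at most $\ell^K$. By (c), the squared weighted distance from $\xi^i$ to the span of its predecessors is at least $G_{k_i}(\alpha_0)/K$. By Lemma 3, this is at least $\lambda_0^i\ell^{-K}$. So the determinant is at least $\ell^{-K|J|}$. By Cramer's rule, the inverse has norm
$$\exp(O(|J|\ln\ell))=N^{o(1)}.$$
The same bound holds for the average of this Jacobian along a bounded real segment.

Consider the iteration $x\mapsto x-(\partial_x\Theta(\alpha_0,x(\alpha_0)))^{-1}\Theta(\alpha,x)$. By Cauchy's estimates, for $\alpha\in\mathbb D_\ell$ it is a contraction of the ball of radius $N^{-1/2}$ about $x(\alpha_0)$. Its fixed point $\hat x(\alpha)$ is holomorphic, is real for real $\alpha$, and solves $\Theta=0$. The averaged Jacobian bound shows that $\hat x(\alpha)-x(\alpha)$ is negligible on $E_\ell$. Set $r^{(\ell)}(\alpha)=r(\alpha,\hat x(\alpha))$.

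Finally, $r^{(\ell)}-r^{(\ell-1)}$ is negligible on $E_\ell\subset E_{\ell-1}$. By Lemma 6, its Taylor coefficients are negligible, uniformly in $j$. They are therefore summable over $\ell$. ∎

#### 3) Proof of Lemma 8 (Step 4)

Suppose $\alpha_0$ has arbitrarily large cuts $\ell$. For such an $\ell$, put $\hat G_k=\sum_{j>k}e^{-c(\alpha)j-r^{(\ell)}_j}$. Solve (6) on $[1,\ell]$ with these tails and the staircase of $\alpha_0$, obtaining $\hat F,\hat g,\hat p$. Let
$$\Gamma=\hat g_\ell-\hat p_{a_\ell}.$$

On $\mathbb D_\ell$ the coefficients $\theta_{ik}$ change by $O(\ell/N)$, so the solution map still has norm at most $\ell^K$. Thus $\Gamma$ is holomorphic and bounded by $\ell^K$. It is negligible on $E_\ell$, because $\ell$ is a cut at every point of $E_\ell$. By Lemma 6, each $[\Gamma]_m$ is negligible.

We now bound one coefficient from below. Fix an integer $m\ge\max\{2,\sigma^*+1\}$, and evaluate all quantities at $\alpha_0$. We have
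$$\hat G_k\lambda^{-a_k}=e^{\alpha a_k-c(\alpha)k}\sum_{j\ge1}e^{-c(\alpha)j-r^{(\ell)}_{k+j}}.$$
By Lemma 7, the last sum has uniformly bounded Taylor coefficients. Also, $a_k-c'k=\omega k+O(\ln(k+1))$. Hence, for $1\le n\le m$,
$$[\hat F_k]_n=u_k\big((\omega k)^n/n!+O(k^{n-1}\ln(k+1))\big).$$
Moreover, $|[\theta_{ik}]_n|\le K(i-a_k)^n\lambda^{i-a_k}$.

The $n$th coefficients of $(\hat g,\hat p)$ solve (6) at $\alpha_0$, with right side
$$[\hat F_k]_n-\sum_{n'=1}^n\ \sum_{a_k<i<k}[\theta_{ik}]_{n'}[\hat p_i]_{n-n'}.\tag{11}$$
Suppose the lower coefficients of $\hat p_i$ are $O(i^\sigma u_i)$. Then the double sum is $O(k^\sigma u_k\ln^m(k+1))$. Indeed, (7) handles $i-a_k\le K\ln(k+1)$, and the remaining terms are smaller by Lemma 3.

Starting from $p_k\le Ku_k$, Lemma 4 therefore gives inductively
$$[\hat p_k]_n=O(k^{m-1+n/m}u_k),\qquad n<m.$$
For $n=m$, the right side (11) is $u_k(\omega k)^m/m!+O(k^{m-1/(2m)}u_k)$. Applying Lemma 4 to the two parts separately yields
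$$[\Gamma]_m\ge\big(\tfrac12-o(1)\big)u_\ell(\omega\ell)^m/m!\ge\ell^{-K}.$$
This is not negligible, a contradiction. ∎

#### 4) Completion of the proof

Fix a typical $\alpha_0$. By Lemma 8, the system $\Theta=0$ is the same for all large $\ell$. So the $r^{(\ell)}$ are restrictions of one holomorphic map $\hat r$, with an associated bounded sequence $\hat V$. Put $\hat q_j=e^{-c(\alpha)j-\hat r_j}$.

The function $\sum_j\hat q_j-1$ is holomorphic near $\alpha_0$ and negligible on $E_\ell$. Its Taylor coefficients do not depend on $\ell$, so Lemma 6 forces them all to vanish. Hence $\hat q$ is a probability distribution for every real $\alpha$ near $\alpha_0$.

Take a large $\ell$ and $\alpha\in E_\ell\setminus\{\alpha_0\}$. Let $\hat L$ be (2) evaluated with $\hat r(\alpha),\hat V(\alpha)$. By construction, $\hat L$ vanishes on all edges used at $\alpha_0$. These include the edges $(i,j)$ with $j\le\ell$ used at $\alpha$.

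Let $j>\ell$, and let $a_j,k_l$ refer to $\alpha_0$. Every edge $(i,j)$ used at $\alpha$ or at $\alpha_0$ has $a_\ell\le i\le\vartheta'j$, for a constant $\vartheta'<1$. For $a_\ell<l\le\vartheta'j$, the index $l$ is not a cut source, so
$$\hat L(l-1,j)-\hat L(l,j)=\Delta(l,k_l)-\Delta(l,j),$$
where
$$\Delta(l,l+d)=h(\lambda^d)-h(\lambda^{d+1})+(1-\lambda)\lambda^d(\hat r_{l+d}-\hat V_{l+d}).$$
This equals $(1-\lambda)\lambda^d(\alpha d+O(1))$, which is strictly decreasing for large $d$. So the difference has the sign of $j-k_l$. Within the stated range, $\hat L(i,j)$ is therefore zero for $a_{j-1}\le i\le a_j$ and positive otherwise.

Thus $\hat L\ge0$ on every edge used at $\alpha$. Since $\kappa(\alpha)\ne\kappa(\alpha_0)$, Lemma 3 shows that the two staircases eventually separate. So $\hat L>0$ on some used edge. Sum (3) for $\hat L$ along a schedule, subtract the equality case of (4), and average. This gives
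$$0\le D(q\|\hat q)=\sum_jq_j(\hat r_j-r_j)=-\sum f_{ij}\lambda^i\hat L(i,j)<0.$$
The contradiction proves Theorem 3. ∎

## VI. Conclusion

Above the critical rate $\eta^*$, the optimal BEHC encoder backs off exponentially, with a ratio that depends on the capacity itself. As a result, the capacity agrees with no analytic function on a set of positive measure. The limit over graph sizes in [1] cannot be replaced by any finite formula in this range.

The theorem makes no claim for $\eta\le\eta^*$, for larger batteries, or for noisy channels. It also leaves open how many derivatives $C$ has.

## Appendix: Proof of Lemma 5

The idea is that a long block of the staircase is governed by few free parameters. Many critical indices in one block then force an analytic relation in $\alpha$, and this relation rarely holds. Below, $\mathrm{pl}$ denotes a quantity of size at most $(\ln n)^{O(1)}$.

### A. A Linear System on a Block

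Put $s_i=\sum_{l\ge i}p_l\lambda^{l-i}$. By (5), $u_k=g_k+\lambda s_{a_k+1}+O(e^{-\beta k})$. Substituting this and $p_i=s_i-\lambda s_{i+1}$ into (6) gives
$$s_k-\lambda s_{k+1}=(1-\lambda)\sum_{i\in\Pi(k)}s_i+u_{k-1}-u_k+O(e^{-\beta k}).\tag{12}$$
By Lemma 1, $u_k=be^{\alpha a_k-ck}+O(e^{-\beta k})$, where $1/K\le b\le K$.

If $k$ is critical, then some $i\in\{a_k,a_k+1\}$ satisfies
$$s_i=be^{\alpha i-ck}+O(\exp(-k^{1/4})).\tag{13}$$
Call this $i$ a *critical site*. Each site arises from $O(\ln i)$ indices $k$. It therefore suffices to prove the following: for almost every $\alpha$ and all large $n$, the block $W_0=[n,n+\ln^{10}n]$ has at most $\ln^5n$ critical sites.

If it has more, choose $R=\lceil\ln^2n\rceil$ of them, $i_1<\dots<i_R$, at mutual distances at least $\ln^2n$. Let $k(1),\dots,k(R)$ be the corresponding critical indices.

Put $\tau(k)=a_{k-1}+1$, so $\Pi(k)=[\tau(k),\tau(k+1))$. Define $W_{\nu+1}=[\tau(\min W_\nu),\tau(\max W_\nu)]$. By Lemma 3, $|W_{\nu+1}|\le|W_\nu|/\kappa+O(\ln n)$. At some depth $\bar\nu=O(\ln\ln n)$, we have $|W_{\bar\nu}|=O(\ln n)$. These blocks are disjoint and lie above $n/\mathrm{pl}$.

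Let $y$ list the values of $s$ on $W_{\bar\nu}$ and at the right ends of the other blocks. Solving (12) expresses the values at the chosen sites as
$$(s_{i_l})_{l\le R}=M(\lambda)y+bY(\alpha)+O(e^{-\sqrt n}).\tag{14}$$
The entries of $M$ are integer polynomials of degree $\mathrm{pl}$ with coefficients at most $e^{\mathrm{pl}}$. Each entry of $Y$ is a sum of $\mathrm{pl}$ such polynomials, each multiplied by some $e^{\alpha a_k-c(\alpha)k}$ with $k\le\max W_0$.

A *pattern* consists of the blocks, the values $a_{k-1},a_k$ on them, and the pairs $(i_l,k(l))$. There are at most $e^{\mathrm{pl}}$ patterns for each $n$. Fix one that occurs at some $\alpha_0\in E$, and put $\kappa_0=\kappa(\alpha_0)$. Since $\kappa'>0$, the pattern can occur only within $O(\ln n/n)$ of $\alpha_0$. Define
$$v_l(\alpha)=e^{\alpha i_l-c(\alpha)k(l)}.$$

### B. Homogeneous Solutions Cannot Decay Quickly

Fix $\alpha\in I^-:=[\bar\alpha-\rho,\bar\alpha-\rho/2]$. Let $z$ solve
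$$z_k-\lambda z_{k+1}=(1-\lambda)\sum_{i\in\Pi(k)}z_i$$
on each $W_\nu$, $\nu<\bar\nu$, except at its right end. Assume that $z$ has no zero entry.

**Claim.** *The block $W_0$ splits into $O(\bar\nu\ln n)$ intervals, called runs, such that $|z_j|\le\Lambda|z_{j'}|$ whenever $j<j'$ lie in one run. Here $\Lambda=n^{O(\bar\nu)}$.*

*Proof.* The increments of $\lambda^kz_k$ on $W_\nu$ are positive multiples of consecutive block sums of $z$ on $W_{\nu+1}$, up to one common sign. By the discrete Rolle theorem, $z$ has at most one more sign change on $W_\nu$ than on $W_{\nu+1}$. So it has $O(\ln n)$ sign changes on each block.

Start with singleton runs on $W_{\bar\nu}$. Suppose runs with constant $\Lambda'$ are given on $W_{\nu+1}$. A *group* is a maximal interval of $W_\nu$ on which $\tau$ is constant. It has length $O(\ln n)$, and $z_k=\lambda z_{k+1}$ within it. Call a group *exceptional* if one of the following holds:

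- it is the last group;
- $z$ changes sign between it and the next group;
- $z$ changes sign on the closed interval between its $\tau$-value and that of the next group.

There are $O(\ln n)$ exceptional groups. Pull back the runs of $W_{\nu+1}$ under $\tau$, and then make each exceptional group a separate run. This adds $O(\ln n)$ runs, and $|z|$ is increasing on each exceptional group.

For $j<j'$ in any other run,
$$z_j=\lambda^{j'-j}z_{j'}+(1-\lambda)\sum_{\tau(j)\le i<\tau(j')}\lambda^{k_i-j}z_i.$$
Here $z_j$ and $z_{j'}$ have one sign, and the $z_i$ have one sign. If these signs differ, then $|z_j|\le|z_{j'}|$.

If they agree, apply the same identity to $j'$ and the first element of the next group. It gives $|z_{\tau(j')}|\le n^K|z_{j'}|$. The displayed sum is at most $O(\ln n)\Lambda'|z_{\tau(j')}|$ in modulus. So the constant grows by a factor $n^{O(1)}$ at each depth. ∎

On $I^-$ we have
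$$\ln v_l=i_l\,c(\alpha)(\kappa(\alpha)-\kappa_0)+O(\ln n),\qquad\kappa(\alpha)-\kappa_0\le-1/K.$$
Thus $v_l/v_{l+1}>3\Lambda$ for large $n$. There are fewer than $R$ runs, so two chosen sites share a run. Consequently,
$$\operatorname{dist}\big(v(\alpha),\operatorname{range}M(\lambda)\big)\ge v_R(\alpha)/2,\qquad\alpha\in I^-.\tag{15}$$
Indeed, a closer vector could be perturbed so that $z$ has no zero entry, and it would then violate the Claim.

### C. Excluding the Pattern

Let $M_1$ consist of columns of $M$ that form a basis of its column space over $\mathbb Q(\lambda)$. Then $\det(M_1^{\mathsf T}M_1)$ is a nonzero integer polynomial of degree $\mathrm{pl}$. By Chebyshev's inequality for polynomials, it is at least $e^{-\mathrm{pl}}$ at some $\alpha_1\in I^-$.

By (15), $M_1$ has fewer than $R$ columns. By (15) and the Cauchy–Binet formula, some maximal minor $\mathcal D(\alpha,w)$ of the bordered matrix $[M_1(\lambda),w]$ satisfies
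$$|\psi(\alpha_1)|\ge e^{-\mathrm{pl}},\qquad\text{where }\psi(\alpha):=\mathcal D(\alpha,v(\alpha))/v_1(\alpha).$$
Also $|\psi|\le e^{\mathrm{pl}}$ on the disc of radius $20\rho$ about $\bar\alpha$.

The minor $\mathcal D$ is linear in $w$ and annihilates every column of $M$, identically in $\lambda$. Put $\mathcal R(\alpha)=\mathcal D(\alpha,v(\alpha)-Y(\alpha))$. By (13) and (14),
$$|\mathcal R(\alpha)|\le\exp(-n^{1/4}/2)\quad\text{wherever the pattern occurs.}\tag{16}$$

Let $Q=\ln^{K_1}n$, with $K_1$ to be chosen. By Fact 1, some $\alpha_2\in[\alpha_0+Q/(2n),\alpha_0+Q/n]$ has $|\psi(\alpha_2)|\ge e^{-\mathrm{pl}}$, with an exponent independent of $K_1$. Put
$$\chi=n\,c(\alpha_2)(\kappa(\alpha_2)-\kappa_0)\ge Q/K.$$
By Lemma 3, at $\alpha_2$ we have
$$v_1\ge e^{\chi-O(\ln n)},\qquad\|Y\|\le e^{\chi/\kappa_0+\mathrm{pl}},$$
again with exponents independent of $K_1$. Since $\kappa_0$ is bounded away from $1$, a large $K_1$ gives $|\mathcal R(\alpha_2)|\ge1$.

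On the disc of radius $20Q/n$ about $\alpha_0$, we have $|\mathcal R|\le e^{O(Q)}$. The concentric disc of radius $Q/n$ contains every parameter at which the pattern occurs. By (16) and Fact 1, these parameters have measure at most $\exp(-n^{1/4}/\mathrm{pl})$.

The sum of this bound over the $e^{\mathrm{pl}}$ patterns and over $n$ is finite. The Borel–Cantelli lemma completes the proof. ∎
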